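# Faithful Jones representations of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Artin group of a Coxeter graph $X$ maps to the units of the generalized Temperley–Lieb algebra $TL(X)$; in type $A$ this map is the Jones representation. We prove that it is injective unless three generators have labels $(2,3,n)$ or $(3,3,n)$ with $3\le n<\infty$, or labels $(2,4,4)$ or $(2,4,5)$. There is no restriction on the rank or on the size of commuting sets of generators. All these Artin groups therefore embed in their Hecke algebras. For each nontrivial group element, the proof exhibits a fully commutative monomial whose coefficient in the image is a product of nonzero rank two coefficients.

## Introduction

Let $X$ be a Coxeter graph with Artin group $B(X)$ and Hecke algebra $\mathcal H(X)$. The generalized Temperley–Lieb algebra $TL(X)$ of Graham [7] is a quotient of $\mathcal H(X)$ with a basis indexed by the fully commutative elements of Stembridge [15]. Green [8] studied how much of the Kazhdan–Lusztig basis survives in this quotient when $X$ is star reducible. Here we ask how much of the Artin group survives, that is, whether the composite
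$$B(X)\longrightarrow \mathcal H(X)^\times\longrightarrow TL(X)^\times$$
is injective.

In type $A$ the composite is the representation of Jones [11], and its faithfulness is a long-standing problem. A kernel would produce a nontrivial knot with trivial Jones polynomial [5, 10]. Faithfulness is known for three strands [13] and, by recent work of Bharathram, Birman and Brendle [3], for four. Outside type $A$, Lehrer and Xi [12] proved that the Burau representation is faithful for finite dihedral types, and that the map to $\mathcal H(X)$ is injective when every label is infinite. The Burau representation cannot settle the general question, since it is unfaithful in types $A_4$ [4] and $\widetilde A_3$ [2].

We prove (Theorem 5.1) that the composite is injective for every graph that avoids the triples of labels listed in the abstract. We call such graphs *ample*. Every graph with no label 3 or 4 is ample, whatever its pattern of commuting generators, and so is every graph with all labels at least 4. For an ample graph, the image of an element in $TL(X)$ also determines the smallest standard parabolic subgroup containing it. It follows (Corollary 5.2) that the Artin group embeds in its Hecke algebra. The braid groups on four or more strands are not covered.

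The proof uses the monomial basis of [8, §2], but not star reducibility. We factor an element into powers of generators and elements of dihedral subgroups, as in the small cancellation arguments of Appel and Schupp [1]. We then construct a fully commutative word that can be distributed among the factors in only one way. No cancellation can affect the coefficient of such a word (Proposition 2.3). The construction needs more than faithfulness in rank two: it needs nonzero coefficients on words with prescribed first and last letters (Proposition 3.3). The use of normal forms in rank two goes back to [12]. Our coefficient ring is the fusion ring used by Heng [9], and the positive matrices in §3 are analogues of those defining the $q$-rational numbers of [14].

## 1. Preliminaries

Let $X$ have finite vertex set $S$ and labels $m(s,t)\in\{2,3,\dots,\infty\}$. For $a\in S$, put
$$N(a)=\{a\}\cup\{b\in S: m(a,b)\ge 3\}.$$
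Two words in $S$ are *commutation equivalent* if they differ by exchanges of adjacent letters $a,b$ with $m(a,b)=2$. A word is *fully commutative* if no equivalent word has a factor $aa$, or an alternating factor $aba\cdots$ of length $m(a,b)$ with $3\le m(a,b)<\infty$. By [15], the equivalence classes of these words correspond to the fully commutative elements of the Coxeter group.

**Remark 1.1.** Commutations preserve the order of an occurrence of $a$ relative to the occurrences of letters of $N(a)$. A word that is not fully commutative therefore contains one of the following:

(i) two occurrences of a letter $a$ with no letter of $N(a)$ between them;

(ii) occurrences $z_1,\dots,z_m$, in this order and alternately equal to $a$ and $b$, where $3\le m=m(a,b)<\infty$, such that for each $l\le m-2$ the only letter of $N(z_l)$ between $z_l$ and $z_{l+2}$ is $z_{l+1}$.

Let $\mathcal A=\mathbb Z[v,v^{-1}]$ and $\delta=v+v^{-1}$. Define $P_n\in\mathbb Z[x]$ by $P_{-1}=0$, $P_0=1$ and $P_{n+1}=xP_n-P_{n-1}$. The algebra $TL(X)$ is generated by the images $b_s$ of the elements $v^{-1}(1+T_s)$ of $\mathcal H(X)$, where $T_s^2=(v^2-1)T_s+v^2$. For a word $u=s_1\cdots s_l$, write $b(u)=b_{s_1}\cdots b_{s_l}$.

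**Theorem 1.2** ([7]; see [8, Propositions 2.4 and 2.6]). *The $\mathcal A$-algebra $TL(X)$ has defining relations*
$$b_s^2=\delta b_s,\tag{1}$$
$$b_sb_t=b_tb_s\quad\text{if } m(s,t)=2,\tag{2}$$
$$\sum_n\gamma_n\,b(\underbrace{sts\cdots}_{n+1})=0\quad\text{if } 3\le m=m(s,t)<\infty,\tag{3}$$
*where $P_{m-1}=\sum_n\gamma_nx^n$. The elements $b(w)$, for $w$ running over the classes of fully commutative words, form an $\mathcal A$-basis.*

Relation (3) rewrites an alternating monomial of length $m$ in terms of shorter nonempty alternating monomials with the same first and last letters. Repeated use of (1)–(3) expresses any monomial in the basis. For $Y\subseteq S$ we identify $TL(Y)$ with the span of the basis elements whose letters lie in $Y$.

The group $B(X)$ has generators $\sigma_s$ ($s\in S$), subject to $\sigma_s\sigma_t\cdots=\sigma_t\sigma_s\cdots$ with $m(s,t)$ factors on each side whenever $m(s,t)<\infty$. The *Jones representation* is the homomorphism
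$$\psi:B(X)\to TL(X)^\times,\qquad \psi(\sigma_s)=1-vb_s.$$
Here $1-vb_s$ is the image of $-T_s$. By (1),
$$\psi(\sigma_s^n)=1+c_nb_s,\qquad c_n=\frac{(-v^2)^n-1}{\delta},$$
and $c_n\neq0$ for $n\ne0$. We call $\sigma_s^n$, with $n\neq 0$, a *syllable*.

**Definition 1.3.** The graph $X$ is *ample* if no three distinct generators have labels, in any order, equal to
$$(2,3,n)\ \text{ or }\ (3,3,n)\quad(3\le n<\infty),\qquad (2,4,4),\qquad\text{or}\qquad(2,4,5).$$

## 2. Rigid monomials

In §2 the graph $X$ is arbitrary. Fix a sequence $I_1,\dots,I_r$ of subsets of $S$, each consisting of one letter or of two noncommuting letters.

**Definition 2.1.** A *placement* of a word $u=u_1\cdots u_l$ is a map $e:\{1,\dots,l\}\to\{1,\dots,r\}$ such that

(i) $u_p\in I_{e(p)}$ for all $p$;

(ii) $e(p)\le e(p')$ whenever $p<p'$ and $u_{p'}\in N(u_p)$.

The word is *rigid* if it has exactly one placement.

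Equivalent words have the same placements, up to renumbering positions, and a placement restricts to a placement of any subword. A concatenation $w_1\cdots w_r$, with $w_i$ a word in $I_i$, has a *standard* placement sending the letters of $w_i$ to $i$.

**Lemma 2.2.** *Let $u=u'yu''$, where $y=aa$ or $y$ is an alternating word in two noncommuting letters. Let $y_0$ be a shorter nonempty alternating word in the letters of $y$, with the same first and last letters as $y$. Suppose that $u$ has a placement that is not constant on $y$, or that $u$ has two distinct placements. Then $u'y_0u''$ has two distinct placements.*

*Proof.* Suppose $e$ is not constant on $y$. Both the initial and the final factor of $y$ of length $|y_0|$ spell $y_0$, so $e$ restricts to $u'y_0u''$ in two ways. Number the positions of $y$ from 1, and put $d=|y|-|y_0|$. If the two restrictions agreed, then $e(p)=e(p+d)$ for $1\le p\le|y_0|$. Since $e$ is weakly increasing on $y$, it would then be constant on $y$, a contradiction.

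If every placement of $u$ is constant on $y$, then distinct placements have distinct restrictions. ∎

**Proposition 2.3.** *Let $x_i=\sum_u\lambda_{i,u}\,b(u)\in TL(I_i)$ for $1\le i\le r$, the sums being over fully commutative words in $I_i$. Suppose that $w=w_1\cdots w_r$ is fully commutative and rigid, where $w_i$ is a word in $I_i$. Then the coefficient of $b(w)$ in $x_1\cdots x_r$ is $\prod_i\lambda_{i,w_i}$.*

*Proof.* Consider a term $b(u_1\cdots u_r)$ of the expanded product.

Suppose that $u=u_1\cdots u_r$ is fully commutative. It contributes only if it is equivalent to $w$. In that case rigidity identifies the two standard placements, so $u_i=w_i$ for all $i$.

Otherwise, rewrite $b(u)$ using (1)–(3). The first use of (1) or (3) is on a factor $y$ of a word equivalent to $u$. The standard placement is not constant on $y$, since otherwise $y$ would be a factor of one of the fully commutative words $u_i$. By Lemma 2.2, every word produced by this step or by a later one has at least two placements. None of them is equivalent to $w$. ∎

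**Lemma 2.4.** *If $w=w_1\cdots w_r$ is not rigid, then there are $i<j$ and $a\in I_i\cap I_j$ such that $w_{i+1}\cdots w_{j-1}$ has no letter of $N(a)$, and either $w_j$ begins with $a$ or $w_i$ ends with $a$.*

*Proof.* Let $e$ be the standard placement and $e'$ another one. By left–right symmetry, assume that $e'(p)<e(p)$ for some $p$, and take the least such $p$. Let $a$ be the letter in position $p$, and put $i=e'(p)$ and $j=e(p)$. Every earlier position $p_0$ carrying a letter of $N(a)$ satisfies $e(p_0)\le e'(p_0)\le i$. This gives the assertion, with $w_j$ beginning with $a$. ∎

## 3. Monomials in rank two

In §3 we fix $I=\{s,t\}$ with $3\le m=m(s,t)<\infty$. For $a\in I$, let $a'$ be the other letter. We identify words in $I$ with positive elements of $B(I)$, and write $\Delta$ for the alternating word of length $m$. Conjugation by $\Delta$ fixes $\sigma_s$ and $\sigma_t$ if $m$ is even, and exchanges them if $m$ is odd.

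The ring $R=\mathbb Z[x]/(P_{m-1})$ has basis $P_0,\dots,P_{m-2}$. In this ring $P_jP_l$ is the sum of the $P_k$ with
$$k=|j-l|,\ |j-l|+2,\ \dots,\ \min(j+l,\,2m-4-j-l).$$
The element $\varepsilon=P_{m-2}$ satisfies $\varepsilon P_j=P_{m-2-j}$. Call $P_j$ *proper* if $1\le j\le m-3$. A product of two proper basis elements involves both $P_{|j-l|}$ and $P_{|j-l|+2}$.

**Lemma 3.1.** *Suppose that a product of basis elements of $R$ is a scalar multiple of $\varepsilon^kP_e$.*

(i) *If $e=0$, then no factor is proper.*

(ii) *If $e=1$ and $m\ge5$, then exactly one factor is proper.*

*In both cases the product equals $\varepsilon^kP_e$.*

*Proof.* Suppose that the product is $fP_j$ with $P_j$ proper. No cancellation occurs, so $f$ involves no proper basis element, and $fP_j$ involves only proper ones. This proves (i).

If $m\ge5$, then $P_k$ and $P_{k+2}$ cannot both be improper. By induction, a product with a proper factor then involves a proper basis element. Hence $f$ has no proper factor, which proves (ii). ∎

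Put $v=\sqrt{-1}\,\tau$ and $\eta=\tau-\tau^{-1}$, so that $\delta=\sqrt{-1}\,\eta$. We use matrices over $(R\otimes\mathbb C)[\tau^{\pm1}]$ with rows and columns indexed by $s,t$, and with matrix units $E_{ab}$. Set
$$C=\begin{pmatrix}\eta&x\\-x&\eta\end{pmatrix},\qquad \Omega=\begin{pmatrix}\eta&-x\\x&\eta\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Then $C\Omega=\eta^2+x^2$, and $\Omega$ commutes with $J$.

Define $\rho(b_a)=\sqrt{-1}\,E_{aa}C$. If $w$ is an alternating word from $a$ to $b$, meaning that it begins with $a$ and ends with $b$, then
$$\rho(b(w))=\zeta_{ab}\,x^{|w|-1}E_{ab}C,$$
where $\zeta_{ab}$ is a fourth root of unity depending only on $a$ and $b$. Thus $\rho$ respects (1) and (3), and is a representation of $TL(I)$. We abbreviate $\rho(\psi(h))$ to $\rho(h)$.

For $h\in B(I)$, write $\psi(h)=1+\sum_w\lambda_w(h)\,b(w)$, summing over nonempty fully commutative words. The $(a,b)$-entry of $\rho(h)\Omega$ is
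$$\Psi_{ab}(h)=\Omega_{ab}+(\eta^2+x^2)\,\zeta_{ab}\sum_{w\text{ from }a\text{ to }b}\lambda_w(h)\,x^{|w|-1}.\tag{4}$$
The coefficients in this sum do not change if $h$ is multiplied on the left by a power of $\sigma_{a'}$ or on the right by a power of $\sigma_{b'}$.

**Lemma 3.2.** *Put $J_s=1$, $J_t=J$ and*
$$N_j=\begin{pmatrix}\tau P_{j-1}&P_j\\P_{j-2}&\tau^{-1}P_{j-1}\end{pmatrix}.$$

(i) *If $p$ is an alternating word of length $j\le m$ from $y$ to $z$, then $\rho(p)=\pm\tau^jJ_yN_jJ_z^{-1}$. In particular, $\rho(\Delta)=\pm\tau^m\varepsilon J^m$.*

(ii) *Let $p=p_1\cdots p_l$ be a word from $y$ to $z$, where each $p_i$ is alternating of length $m-1$ and begins with the last letter of its predecessor. Then $p=\Delta^l\sigma_{z'}^{-l}$ and $\sigma_y\Delta^l=\Delta^l\sigma_z$.*

*Proof.* Part (i) follows by induction from
$$\rho(\sigma_s)=\tau N_1,\qquad \rho(\sigma_t)=\tau JN_1J^{-1},\qquad N_1JN_j=-N_{j+1},$$
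together with $N_m=-\varepsilon J$. For $l=1$, part (ii) holds because $pz'$ and $y'p$ both equal $\Delta$. The general case follows by induction. ∎

**Proposition 3.3.** *Suppose that $h\in B(I)$ is not a product of fewer than $m$ syllables. Then for all $a,b\in I$ there is a fully commutative word $w$ from $a$ to $b$, of length at least $\min(3,m-2)$, with $\lambda_w(h)\ne0$.*

*Proof.* Suppose there is no such word. We may take $a=s$. Put $e=0$ if $b=s$, and $e=1$ if $b=t$. Only the word of length $e+1$ can contribute to (4), so
$$\Psi_{sb}(h)=\Omega_{sb}+(\eta^2+x^2)x^e\alpha\qquad\text{for some }\alpha\in\mathbb C[\tau^{\pm1}].$$
Moreover $\alpha=0$ unless $m\ge4+e$, and when $m\ge 4+e$ we have
$$\Psi_{sb}(h)=\Omega_{sb}+(\tau^2+\tau^{-2}+e-1)\,\alpha\,P_e+\alpha\,P_{e+2}.\tag{5}$$

The automorphism of $B(I)$ that inverts both generators replaces $v$ by $v^{-1}$ in each $\lambda_w(h)$, and it preserves numbers of syllables. We may therefore assume that, if $\alpha\ne0$, its top degree $d$ in $\tau$ is nonnegative. Let $\alpha_d$ be its leading coefficient. Since $\Omega_{sb}$ has degree at most 1, equation (5) gives:

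> $(*)$ the leading term of $\Psi_{sb}(h)$ is $\alpha_dP_e\tau^{d+2}$, and the coefficient of $P_{e+2}\tau^d$ is $\alpha_d$.

*Step 1: a normal form.* Let $D=\langle\sigma_t\rangle h\langle\sigma_{b'}\rangle$. The function $\Psi_{sb}$ is constant on $D$. Choose $\Delta^kp\in D$ with $p$ a positive word of least possible length, and define $y$ by $\sigma_s\Delta^k=\Delta^k\sigma_y$.

Suppose that $p$ is empty. Then $\Psi_{sb}(h)$ is $\pm\tau^{mk}\varepsilon^k$ times $\eta$ or $x$, so it involves only one basis element of $R$. By $(*)$, we have $\alpha=0$, and comparing degrees with $\Omega_{sb}$ gives $k=0$. Hence $h$ is a product of at most two syllables, contrary to hypothesis.

So $p$ is nonempty. Cut it between equal adjacent letters into alternating words of lengths $j_1,\dots,j_n$. By minimality, $p$ begins with $y$ and ends with $b$. None of $p$, $y'p$ and $pb'$ contains an alternating factor of length $m$, and $y'pb'\ne\Delta$. Consequently
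$$1\le j_i\le m-1,\qquad j_1,j_n\le m-2,\qquad\text{and}\qquad j_1\le m-3\ \text{ if } n=1.$$
By Lemma 3.2 (i), $\Psi_{sb}(h)=\pm\tau^{mk+|p|}\varepsilon^kF$, where
$$F=(1,\ 0)\,N_{j_1}\cdots N_{j_n}\binom{\eta}{x},\qquad N_j\binom{\eta}{x}=\binom{\tau^2P_{j-1}+P_{j+1}}{\tau P_{j-2}+\tau^{-1}P_j}.$$
Thus $F=F_0\tau^{n+1}+F_1\tau^{n-1}+\cdots$, where each $F_i$ is a nonnegative combination of basis elements, and
$$F_0=\prod_iP_{j_i-1},\qquad F_1=P_{j_n+1}\prod_{l<n}P_{j_l-1}+\sum_{i<n}P_{j_i}P_{j_{i+1}-2}\prod_{l\ne i,i+1}P_{j_l-1}.$$

The coefficient of $\tau^{1-n}$ in $F$ is $P_{j_1+1}$ if $n=1$, and is $P_{j_1}P_{j_n}\prod_{1<l<n}P_{j_l-1}$ otherwise. So $F$ has at least two nonzero coefficients, all of one sign. Neither $\eta$ nor $-x$ has this property, and therefore $\alpha\ne0$. In particular $m\ge4+e$.

*Step 2: the possible sequences.* By $(*)$ and Lemma 3.1, we have $\varepsilon^kF_0=P_e$, and $P_{e+2}$ occurs exactly once in $\varepsilon^kF_1$. Write $\bar1=m-1$ and $\bar2=m-2$.

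If $e=0$, every $j_i$ is $1$ or $\bar1$, and $j_1=j_n=1$. The first term of $\varepsilon^kF_1$ is $P_2$. Each adjacent pair $(1,\bar1)$ adds $P_1^2=P_0+P_2$. So there is no such pair, and every $j_i$ equals 1.

If $e=1$, exactly one $j_i$ is $2$ or $\bar2$, and the others are $1$ or $\bar1$. The first term of $\varepsilon^kF_1$ is $P_1P_2$, $P_3$ or $0$, according as $j_n$ is $1$, $2$ or $\bar2$. The adjacent pairs with nonzero contributions are as follows.

| $(j_i,j_{i+1})$ | $(1,\bar1)$ | $(1,\bar2)$ | $(2,\bar1)$ | $(1,2)$ | $(\bar2,\bar1)$ |
|---|---|---|---|---|---|
| contribution | $P_1^3$ | $P_1P_2$ | $P_1P_2$ | $P_1$ | $P_1$ |

Each of $P_1^3=2P_1+P_3$ and $P_1P_2=P_1+P_3$ contains $P_3$ once. If $j_n\in\{1,2\}$, then none of the first three pairs occurs. If $j_n=\bar2$, then $n\ge2$ and there is exactly one occurrence of such a pair. Since $j_1\ne\bar1$, the sequence $(j_1,\dots,j_n)$ is one of
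$$1^f\,2\,1^g\quad(f,g\ge0),\qquad \bar2\,\bar1^f\,1^g\quad(f\ge0,\ g\ge1),\qquad 1^f\,\bar1^g\,\bar2\quad(f\ge1,\ g\ge0),$$
where exponents denote repetition.

*Step 3: the double coset.* We claim that $D$ contains $\Delta^lh_0$, where $\Delta^l$ is central and, in the four cases found in Step 2 respectively,
$$h_0=\sigma_s^n,\qquad \sigma_s^{f+1}\sigma_t^{g+1},\qquad \sigma_s^{-f-1}\sigma_t^g,\qquad \sigma_s^f\sigma_t^{-g-1}.$$
In the first two cases $p=h_0$, so $y=s$ and we take $l=k$. In the third case, apply Lemma 3.2 (ii) to $\sigma_t\Delta^kp=\Delta^ky'p$, obtaining $l=k+f+1$. In the fourth, apply it to $\Delta^kp\,\sigma_s$, obtaining $l=k+g+1$. In each of the last two cases, the second assertion of Lemma 3.2 (ii) shows that $\Delta^l$ commutes with a generator, and so is central.

*Step 4: the central factor.* We now have $\Psi_{sb}(h)=\pm\tau^{ml}\varepsilon^l\,\Psi_{sb}(h_0)$. The entry $\Psi_{sb}(h_0)$ also has the form (5), with $\alpha$ replaced by a nonzero constant times $c_i$ or $c_ic_j$, where $i,j$ are the exponents in $h_0$. The top degree of $c_i$ is $2i-1$ for $i>0$ and $-1$ for $i<0$. Hence $(*)$ holds for $h_0$ as well.

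Comparing leading terms gives $\varepsilon^lP_e=P_e$, so $\varepsilon^l=1$ because $m\ge4+e$. For any expression of the form (5), the quantity
$$(\text{coefficient of }P_e)-(\tau^2+\tau^{-2}+e-1)(\text{coefficient of }P_{e+2})$$
equals $\eta$ if $e=0$ and $-1$ if $e=1$. It follows that $\pm\tau^{ml}=1$, so $l=0$.

Thus $h\in\langle\sigma_t\rangle h_0\langle\sigma_{b'}\rangle$ is a product of at most $3+e<m$ syllables, a contradiction. ∎

## 4. Minimal factorizations

In §4 the graph $X$ is ample. We attach a rigid, fully commutative word to each nontrivial element of $B(X)$. All definitions and statements have mirror images, which we use freely.

**Definition 4.1.** A syllable $\sigma_s^n$ has *support* $\{s\}$ and *weight* 1. A *block* is an element of $B(I)$, where $I=\{s,t\}$ and $3\le m(s,t)<\infty$; it has support $I$ and weight $m(s,t)-\frac12$. For $\beta\in B(X)$, let $\|\beta\|$ be the least total weight of an expression for $\beta$ as a product of syllables and blocks.

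Fix $\beta\ne1$ and an expression $\beta=h_1\cdots h_r$ of weight $\|\beta\|$, with supports $I_1,\dots,I_r$. We call the index $i$ a syllable or a block according to the nature of $h_i$.

We say that $i$ *avoids* $a$ if $I_i\cap N(a)=\emptyset$; in that case $h_i$ commutes with $\sigma_a$. Indices $i<j$ are *$a$-adjacent* if $a\in I_i\cap I_j$ and every index between them avoids $a$.

Let $3\le m(a,b)<\infty$. A *chain* of type $\{a,b\}$ and length $k\ge3$ is a sequence $i_1<\dots<i_k$, together with letters $z_l\in I_{i_l}$ alternately equal to $a$ and $b$, such that

(a) $i_2,\dots,i_{k-1}$ are syllables;

(b) for $l\le k-2$, every index between $i_l$ and $i_{l+2}$, other than $i_{l+1}$, avoids $z_l$.

**Lemma 4.2.**

(i) *No block with support $\{s,t\}$ is a product of fewer than $m(s,t)$ syllables of $B(\{s,t\})$.*

(ii) *If $i$ and $j$ are $a$-adjacent, then both are blocks, and they are not adjacent for any other letter.*

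(iii) *No chain of type $\{a,b\}$ and length $m(a,b)$ consists entirely of syllables.*

*Proof.* A failure of (i) would let us lower the weight directly. A failure of (ii) would let us commute $h_i$ and $h_j$ together and merge them.

For (iii), let $g_l$ be the product of the factors between $i_l$ and $i_{l+1}$. It commutes with $\sigma_{z_l}$ if $l\le k-2$, and with $\sigma_{z_{l+1}}$ if $l\ge2$. Move $g_1$ to the left of the chain and the other $g_l$ to its right. The syllables of the chain are now consecutive, and they form a block of smaller weight. ∎

**Definition 4.3.** A *bridge* is a chain of type $\{a,b\}$ and length $\min(m(a,b),4)$. Let $i$ be a block and $a\in I_i$. We say that $a$ is *barred on the right* at $i$ if

(i) $i$ is $a$-adjacent to a later index; or

(ii) there is a bridge with $i_1=i$ and $z_1=a$. Here we disregard any bridge of type $I_i$ whose last index is a block with support different from $I_i$.

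Being *barred on the left* is defined symmetrically.

Suppose that $a$ is barred on the right at $i$. Then there is a first index $j(a)>i$ whose support contains $a$. In case (i), every index between $i$ and $j(a)$ avoids $a$. In case (ii), $j(a)$ is the third index of the bridge, and the only index between $i$ and $j(a)$ that fails to avoid $a$ is the second index of the bridge.

**Lemma 4.4.**

(i) *At each block, at most one letter is barred on the right.*

(ii) *If a bridge of length $k$ has a block at one or both ends, then $z_1$ is barred on the right at $i_1$, or $z_k$ is barred on the left at $i_k$.*

*Proof.* A bridge disregarded at one end has a block at its other end whose support differs from the type of the bridge. It is not disregarded there, which proves (ii).

For (i), suppose that both letters $a,a'$ of $I_i$ are barred on the right, with $j(a)\le j(a')$.

First suppose that $j(a)=j(a')$. This index is a block. By Lemma 4.2 (ii), one of the letters, say $a$, begins a bridge. Its third index is a block, so the bridge has length 3. Its middle letter $b$ therefore has $m(a,b)=3$, and $b\notin I_i$. Since $X$ is ample, $m(a',b)\ne2$. So this syllable $b$ fails to avoid $a'$, and it is also the middle of a bridge of length 3 beginning with $a'$. Then $m(a',b)=3$, and $\{a,a',b\}$ has labels $(3,3,n)$, a contradiction.

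Now suppose that $j(a)<j(a')$. The index $j(a)$ fails to avoid $a'$. It is therefore a syllable, and it is the second index of a bridge of type $I_i$ beginning with $a'$. By Lemma 4.2 (ii), $a$ also begins a bridge, whose second letter $b$ satisfies $m(a',b)=2$. Since $X$ is ample, $m(a,a')$ and $m(a,b)$ are both at least 4. The two bridges thus spell $abab$ and $a'aa'a$; let their last indices be $l$ and $l'$ respectively.

Condition (b) for the first bridge gives $l'\ge l$, because $a\in I_{l'}$. Condition (b) for the second gives $l\ge l'$, because $b\in I_l$. So $l=l'$ is a block with support $\{a,b\}\neq I_i$. The bridge beginning with $a'$ is then disregarded at $i$, a contradiction. ∎

**Definition 4.5.** We choose a fully commutative word $w_i$ in $I_i$ for each $i$, such that $b(w_i)$ has nonzero coefficient in $\psi(h_i)$.

If $i$ is a syllable, $w_i$ is its letter. If $i$ is a block with label $m$, we require that the first letter of $w_i$ is not barred on the left and that its last letter is not barred on the right. We also require the following.

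(i) If $m\ge4$, then $|w_i|\ge\min(3,m-2)$.

(ii) If $m=3$, then $|w_i|=2$, unless one letter $s$ is barred on both sides. In that case $w_i$ is the other letter of $I_i$, and we call $i$ *thin*, with *missing letter* $s$.

These choices are possible by Proposition 3.3, Lemma 4.2 (i) and Lemma 4.4 (i). Put $w=w_1\cdots w_r$.

Unless $i$ is thin, every letter of $I_i$ occurs in $w_i$. The next lemma controls the effect of missing letters.

**Lemma 4.6.**

(i) *Let $k$ be thin, with $w_k=t$ and missing letter $s$. Let $i<k$ and $c\in I_i\cap N(s)$, and suppose that $s$ does not occur in $w_{i+1}\cdots w_{k-1}$. Then $c=s$ or $m(c,s)<\infty$. Moreover, $t\in N(c)$.*

(ii) *Let $i<j$ and $a\in I_i\cap I_j$, and suppose that $w_{i+1}\cdots w_{j-1}$ has at most one occurrence of a letter of $N(a)$. If $i<k<j$ and $w_k$ has no letter of $N(a)$, then $k$ avoids $a$.*

(iii) *If, in (ii), there is no such occurrence, then $w_i$ does not end with $a$ and $w_j$ does not begin with $a$.*

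*Proof.* We prove the first assertion of (i) by induction on $k-i$. Let $k'$ be the last index before $k$ whose support contains $s$. Since $s$ is barred on the left at $k$, the indices between $k'$ and $k$ avoid $s$, except perhaps for one syllable $b$ with $m(b,s)<\infty$. If $i\ge k'$, then $i$ is either $k'$ or this syllable, and the assertion follows. If $i<k'$, then $k'$ is thin with missing letter $s$, and induction applies.

If $t\notin N(c)$, then $\{s,t,c\}$ has labels $(2,3,n)$ with $3\le n<\infty$. This is impossible, so (i) is proved.

If (ii) fails, then $k$ is thin and its missing letter $s$ lies in $N(a)$. The letter $s$ is absent from at least one of $w_{i+1}\cdots w_{k-1}$ and $w_{k+1}\cdots w_{j-1}$. By (i) or its mirror image, $w_k\in N(a)$, a contradiction.

In (iii), part (ii) shows that $i$ and $j$ are $a$-adjacent. Both are blocks by Lemma 4.2 (ii). The letter $a$ is barred on the right at $i$ and on the left at $j$, as required. ∎

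**Proposition 4.7.** *The word $w$ is rigid and fully commutative.*

*Proof.* Rigidity follows from Lemmas 2.4 and 4.6 (iii). Lemma 4.6 (iii) also excludes configuration (i) of Remark 1.1. Suppose that $w$ contains configuration (ii), with $z_l$ lying in $w_{i_l}$ for $1\le l\le m$.

*Step 1: the indices $i_l$ are distinct.* They are not all equal, because each $w_i$ is fully commutative. If two were equal, then up to symmetry we would have $i_l=i_{l+1}<i_{l+2}$ for some $l$. Then $z_{l+2}$ begins $w_{i_{l+2}}$, and no letter of $N(z_l)$ occurs in the intervening words. This contradicts Lemma 4.6 (iii).

It follows that, for $l\le m-2$, the occurrence $z_l$ ends its word and $z_{l+2}$ begins its word. By Lemma 4.6 (ii), the indices $i_l$ satisfy condition (b) for a chain.

*Step 2: no $i_l$ with $1<l<m$ is thin.* Suppose that $i_l$ is thin, with $z_l=b$, $z_{l\pm1}=a$ and missing letter $c$. If $c=a$, then Lemma 4.6 (iii), applied to $i_{l-1}$ and $i_l$, says that $w_{i_{l-1}}$ does not end with $a$. This is false, so $c\ne a$.

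Since $m(b,c)=3$, ampleness gives $m(a,c)\ne2$. Lemma 4.6 (i) then gives $m(a,c)<\infty$. By ampleness again, $m\ge4$ and $m(a,c)\ge4$. By symmetry we may assume $l\ge3$.

Let $k'$ be the last index before $i_l$ whose support contains $c$. Both $i_{l-2}$ and $i_{l-1}$ fail to avoid $c$, and $c$ is barred on the left at $i_l$. Hence $k'\ge i_{l-2}$.

If $k'>i_{l-2}$, then $k'=i_{l-1}$ by condition (b), since $c\in N(b)$. This index is then a block with support $\{a,c\}$, and it is not thin. So $c$ occurs between $z_{l-2}$ and $z_l$, which is impossible.

If $k'=i_{l-2}$, then $k'$ is a block, and $k',i_{l-1},i_l$ are the last three indices of a bridge of type $\{a,c\}$. Because $k'$ is a block, this bridge has length 3. This contradicts $m(a,c)\ge4$.

*Step 3: if $1<l<m$ and $i_l$ is a block, then $m\ge6$ and $l\in\{2,m-1\}$.* Write $z_l=b$, $z_{l\pm1}=a$ and $I_{i_l}=\{b,c\}$. The word $w_{i_l}$ contains both $b$ and $c$, but only one occurrence of a letter of $N(a)$. So $m(a,c)=2$, and $w_{i_l}$ is one of $bc$, $cb$ and $cbc$. Ampleness gives $m\ge4$ and $m(b,c)\ge4$.

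By Step 1, $b$ ends this word if $l\le m-2$ and begins it if $l\ge3$. At least one of these conditions holds, and they cannot both hold. Hence $l\in\{2,m-1\}$ and $|w_{i_l}|=2$. Definition 4.5 now forces $m(b,c)=4$, and ampleness forces $m\ge6$.

*Step 4: a bridge.* If $i_2,\dots,i_{m-1}$ are all syllables, then $i_1,\dots,i_m$ is a chain. By Lemma 4.2 (iii), one of its ends, say $i_1$, is a block. The first $\min(m,4)$ indices then form a bridge beginning with a block.

Otherwise, by Step 3 and symmetry, we may assume that $i_2$ is a block and $m\ge6$. Then $i_3$ and $i_4$ are syllables, so $i_2,\dots,i_5$ is a bridge beginning with a block.

In either case, Step 1 shows that the first letter of the bridge ends its word and that the last letter of the bridge begins its word. By Lemma 4.4 (ii), one of these two letters is barred. This contradicts Definition 4.5. ∎

## 5. Main results

**Theorem 5.1.** *Let $X$ be an ample Coxeter graph, and let $1\ne\beta\in B(X)$.*

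(i) *The element $\psi(\beta)$ is not a scalar. In particular, the Jones representation $\psi:B(X)\to TL(X)^\times$ is faithful.*

(ii) *For $Y\subseteq S$, we have $\psi(\beta)\in TL(Y)$ if and only if $\beta$ lies in the subgroup generated by the $\sigma_s$ with $s\in Y$.*

(iii) *Let $L$ be the greatest length of a basis monomial occurring in $\psi(\beta)$, and let $M\ge1$ be an upper bound for the finite labels. Then $L\le\|\beta\|\le ML$.*

*Proof.* Keep the notation of §4. By Propositions 2.3 and 4.7, the coefficient of the basis element $b(w)$ in
$$\psi(\beta)=\psi(h_1)\cdots\psi(h_r)$$
is the product of the coefficients of the $b(w_i)$ in the $\psi(h_i)$. This product is nonzero, and $|w|\ge r\ge1$. Part (i) follows.

Every letter $s$ of $I_1\cup\dots\cup I_r$ occurs in $w$. Indeed, it cannot be barred on the left at the first index whose support contains it, so it is not missing there. If $\psi(\beta)\in TL(Y)$, it follows that every $I_i$ is contained in $Y$. This proves one implication of (ii), and the other is clear.

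Each basis monomial in $\psi(h_i)$ has length at most the weight of $h_i$, and rewriting does not increase length. Hence $L\le\|\beta\|$. Finally, $\|\beta\|\le Mr\le M|w|\le ML$. ∎

**Corollary 5.2.** *If $X$ is ample, then the homomorphism $B(X)\to\mathcal H(X)^\times$ given by $\sigma_s\mapsto T_s$ is injective. Both this map and $\psi$ remain injective when $v$ is specialized to a transcendental complex number.*

*Proof.* An element of the kernel has $\psi(\beta)=\pm1$, so it is trivial by Theorem 5.1 (i). A transcendental specialization is injective on $\mathcal A$. ∎

## 6. Some examples

**Example 6.1.** Theorem 5.1 applies to the following Artin groups.

(i) Those with no label 3 or 4. Here the commuting pairs may be chosen arbitrarily, so there is no bound on the rank of a spherical parabolic subgroup.

(ii) Those with all labels even or infinite and no parabolic subgroup of type $\widetilde C_2$.

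(iii) Those in which any three generators have an infinite label among them or have labels $(2,2,n)$. These include the right-angled and the triangle-free Artin groups.

(iv) Those with all labels at least 3, provided that no triangle of finite labels has two labels equal to 3. Their graphs belong to the family of complete graphs in the classification of star reducible groups [8, Theorem 6.3].

**Example 6.2.** Let $m(s,t)=m(t,u)=5$ and $m(s,u)=2$. Let $h$ and $h'$ be elements of $B(\{s,t\})$, neither of which is a product of fewer than five syllables. In $h\sigma_u^nh'$, with $n\ne0$, the two blocks are $s$-adjacent, so we may take
$$w=(tst)\,u\,(tst).$$
The coefficient of $b(w)$ in the image is $\lambda_{tst}(h)\,c_n\,\lambda_{tst}(h')\ne0$. By contrast, the word $tsut$ is not rigid, because its $s$ may come from either block. Its coefficient is a sum whose terms could cancel.

**Example 6.3.** Each excluded triple of labels obstructs the construction of §4.

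(i) Let $m(s,t)=m(s,u)=3$ and $m(t,u)<\infty$. In a long product of blocks with supports alternately $\{s,t\}$ and $\{s,u\}$, all the interior blocks are thin. The word $w$ then contains a long factor $tutu\cdots$.

(ii) Let $m(s,t)=3$, $m(s,u)=2$ and $3\le m(t,u)<\infty$. The same happens when blocks with support $\{s,t\}$ alternate with powers of $\sigma_u$.

(iii) Let $m(s,t)=4$, $m(s,u)=2$ and $m(t,u)\in\{4,5\}$. The supports $\{t,u\},\{s,t\},\{u\},\{s,t\},\{t,u\}$ force $w$ to contain $u\cdot st\cdot u\cdot ts\cdot u$. This is equivalent to $s(ututu)s$, which is not fully commutative.

## 7. Concluding remarks

After Lemma 4.2, the argument of §4 makes no further use of minimality. So in an ample Artin group, every nonempty product of syllables and blocks with the three local properties of that lemma is nontrivial, and its image in $TL(X)$ certifies this. A related hypothesis, excluding only the triples $(2,3,n)$, appears in the work [6] on the word problem, which uses rewriting rather than representations.

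Example 6.3 shows a limit of the method; it does not produce a kernel. The excluded triples include $A_3$, $B_3$, $H_3$ and the three irreducible affine types of rank three. In type $A_3$ the Jones representation is faithful by [3], and removing ampleness altogether would answer the question for all braid groups. Propositions 2.3 and 3.3 hold without ampleness. For the remaining graphs, what is missing is control of the coefficients of words that have more than one placement.
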